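# Measuring the Shape of the Extra Dimension without KK Parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether Kaluza-Klein (KK) masses alone fix the metric of a warped extra dimension that has no reflection symmetry. We prove that for an open and dense set of warp factors, of arbitrary size, the towers of the graviton, a gauge boson and one fermion with a bulk mass determine the metric uniquely among all warp factors. The fields obey the ordinary orbifold boundary conditions, and no wave function or coupling is used. Near flat space two towers are enough, if the warp factor has zero slope at the boundaries. The general result is optimal in two respects: none of the three towers can be dropped, and there are exceptional pairs of smooth geometries for which all three coincide.

## I. Introduction

A compact extra dimension, whether large [1], warped [2] or universal [3], would appear in four dimensions as towers of KK states. Their masses would be the first quantities measured, so one would like to know how much of the geometry they contain. Rabadán and Shiu [4] discussed this question for unwarped internal manifolds, and Low [5] posed it for a warped interval. Working to first order around flat space, Low found that the masses of a gauge boson fix the warp factor if the interval is symmetric about its midpoint, that is, if there is a KK parity. Without this symmetry he also needed the ratio of each wave function at the two boundaries, which is hard to measure.

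The exact theory of a single field leads to the same conclusion. One spectrum determines a symmetric potential [6,7]. In general one needs either boundary data of the eigenfunctions or a second spectrum of the same operator with a different boundary condition (BC). These results are known under weak regularity assumptions [8–11]. A single tower leaves continuous families of backgrounds undetermined, and such families have been studied in holographic models [12]. Much less is known about spectra of different operators with the same BCs. The closest result we know is that of Gobin, Grébert, Helffer and Nicoleau [13], who recover a radial Dirac-type potential, locally near zero, from the spectra of certain pairs of angular momenta.

Here we remove both assumptions of Ref. [5], KK parity and closeness to flat space, while still using masses only. This is possible because fields of different spin feel the same warp factor through different operators.

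In section II we bring the three KK equations to a common form and encode each tower in a function on the interval. In section III we prove an exact uniqueness theorem near flat space. Section IV contains the main result, uniqueness for a generic background of any size. In section V we construct different geometries with equal masses, which show that the main result is optimal. Section VI discusses its scope.

## II. Bulk fields on an interval

Consider the metric
$$ds^2=e^{2A(z)}\left(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2\right),\qquad 0\le z\le L .$$
We work at tree level, with minimally coupled fields and no brane kinetic terms. The gauge boson ($p=1$) and the graviton ($p=3$) have profiles obeying [5,14]
$$-(e^{pA}f')'=m^2e^{pA}f,\qquad f'(0)=f'(L)=0 .$$
With $\psi=e^{pA/2}f$, $\chi=-e^{pA/2}f'/m$ and $q=pA'/2$, this becomes
$$\psi'=q\psi-m\chi,\qquad \chi'=m\psi-q\chi,\qquad \chi(0)=\chi(L)=0. \tag{1}$$
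The rescaled chiral profiles of a fermion with constant bulk mass $M\neq0$ and orbifold BCs obey the same system with $q=Me^A$ [15]. The *tower* of $q$ is the sequence $m_1<m_2<\dots$ of positive eigenvalues of Eq. (1).

Rescaling all five coordinates multiplies all masses by a common factor. We use this freedom to set $L=1$, a normalization that can be read off from $m_n\sim n\pi/L$. Reflecting the interval reverses the sign of $M$, so we orient it to make $M>0$. Finally we measure five-dimensional lengths in units of $1/M$. The three towers then belong to
$$q=\tfrac12h\ \ \text{(gauge)},\qquad q=\tfrac32h\ \ \text{(graviton)},\qquad q=u\ \ \text{(fermion)},$$
where $h=A'$ and $u=e^A$. The value of $M$ need not be known, since it only sets the unit of length. Two metrics normalized in this way are isometric only if their warp factors are equal or are mirror images.

Warp factors are real functions in $H^1$, meaning $A'\in L^2(0,1)$. We write
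$$f^*(z)=f(1-z),\qquad f_\pm=\tfrac12(f\pm f^*),$$
and a subscript $\pm$ on a function space denotes its even or odd subspace. A tilde marks quantities built from a second warp factor $\tilde A$.

### The tower as a function

Let $(\psi,\chi)$ solve the differential equations (1) with initial value $(1,0)$, and set $\Delta_q(m)=\chi(1)$. This is an odd entire function whose zeros are $0$ and $\pm m_n$. They are simple, because $\psi(1)\,\partial_m\Delta_q=\int_0^1(\psi^2+\chi^2)$ at a zero.

We use the standard transformation kernel (see Ref. [9], Theorem 2.1), in the following form. On the triangle $T=\{\alpha,\beta\ge0,\ \alpha+\beta\le1\}$ define
$$I[f,g](\alpha,\beta)=\int_0^\beta f(\alpha+s)\,g(s,\alpha)\,ds ,$$
and let
$$K(\alpha,\beta)=q(\alpha)+R(\alpha,\beta),\qquad R=I[q,K]. \tag{2}$$
For $q\in L^2$ this Volterra equation is solved by iteration. The terms of $R$ are continuous, and the term of degree $j+2$ in $q$ is bounded by $\|q\|_2^{j+2}/j!$.

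For real $m$, the function $Z=e^{-imz}(\psi+i\chi)$ obeys $Z'=qe^{-2imz}\bar Z$. By Eq. (2) its solution is $Z=1+\int_0^zK(t,z-t)e^{-2imt}dt$. Hence
$$\Delta_q(m)=\sin m+\int_0^1S_q(z)\sin\big(m(1-2z)\big)\,dz, \tag{3}$$
where
$$S_q=q_-+N_q,\qquad N_q(z)=\tfrac12\left[R(z,1-z)-R(1-z,z)\right]. \tag{4}$$
By Hadamard factorization the tower fixes $\Delta_q$ up to a constant factor. That factor is fixed by $\Delta_q(m)-\sin m\to0$ for large real $m$. Thus *knowing the tower of $q$ is the same as knowing the odd function $S_q$*.

Given the gauge tower, the graviton tower is equivalent to the continuous function
$$G_h=S_{3h/2}-3S_{h/2}=N_{3h/2}-3N_{h/2}.$$
Since $R(\alpha,0)=0$ and $R(0,\beta)=\int_0^\beta q^2$, we have $N_q(0)=\frac12\int_0^1q^2$. Together with $u'=uh$, this gives two sum rules:
$$G_h(0)=\tfrac34\|h\|_2^2,\qquad \|u-\tfrac12h\|_2^2=2S_u(0)+\tfrac14\|h\|_2^2 . \tag{5}$$

### Properties of the nonlinear term

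We need four facts. Below, $\omega(f,\delta)=\sup_{|s-t|\le\delta}|f(s)-f(t)|$.

**(P1)** The map $q\mapsto N_q$ is analytic from $L^2$ to $C^0$, from $H^1$ to $C^1$, and from $C^r$ to $C^{r+1}$ for $r\ge1$. In each case it is bounded on bounded sets of complex $q$. Its derivative is a compact operator on $L^2$ and, for $q\in H^1$, on $H^1$.

**(P2)** If $q$ is continuous, then for each $\theta>0$ there is a $C$ such that $\omega(N_q,\delta)\le\theta\,\omega(q,\delta)+C\delta$ for all $\delta$.

**(P3)** If $q\in C^r$ with $r\ge2$, then $N_q'+(P_q\,q)_+\in C^{r+1}$, where
$$P_q(z)=q(0)+q(1)+\int_0^zq^2-\int_z^1q^2 .$$

**(P4)** If $q_j\to q$ weakly in $L^2$, then $\Delta_{q_j}\to\Delta_q$ locally uniformly.

To prove (P1), note that a shift of the integration variable gives
$$\partial_2I[f,g]=f(\alpha+\beta)g(\beta,\alpha),\qquad(\partial_1-\partial_2)I[f,g]=-f(\alpha)g(0,\alpha)+I[f,(\partial_2-\partial_1)g]. \tag{6}$$
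The bilinear map $I$ is bounded from $L^2\times C^0(T)$ to $C^0(T)$. By induction with Eq. (6), it is also bounded as a map
$$I:\ C^{j-1}\times C^j(T)\to C^j(T),\qquad j\ge1. \tag{7}$$
For $q\in H^1$, differentiating Eq. (2) under the integral gives
$$\partial_2R=q(\alpha+\beta)K^{\mathsf T},\qquad \partial_1R=I[q',K]+I[q^2,K^{\mathsf T}], \tag{8}$$
where $K^{\mathsf T}(\alpha,\beta)=K(\beta,\alpha)$. So $R\in C^1$. If $q\in C^r$ and $K\in C^j$ with $j\le r$, Eqs. (7) and (8) give $R\in C^{j+1}$. By induction $R\in C^{r+1}$.

Analyticity and boundedness hold in $C^0$ by the iteration series, and they pass to the derivatives through the multilinear formulas (8). Finally, a bounded operator from a Hilbert space to $C^0$ sends weakly convergent sequences to bounded, pointwise convergent ones. It is therefore compact into $L^2$. Applying this to $dN_q$ and to its $z$-derivative completes (P1).

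For (P2), put $\nu(z)=R(z,1-z)$, so that $N_q=\nu_-$. The first formula in (8) holds for continuous $q$, so $\partial_2K$ is bounded. Therefore
$$\nu(z+\delta)-\nu(z)=\int_0^{1-z-\delta}\big[q(z+\delta+s)-q(z+s)\big]K(s,z)\,ds+O(\delta).$$
Write $K$ as a polynomial plus a function bounded by $\theta$. The polynomial contributes $O(\delta)$ after a shift of $s$, and the rest contributes at most $\theta\,\omega(q,\delta)$.

For (P3), let $\equiv$ denote equality modulo $C^{r+1}$, and evaluate each $I$ at $(z,1-z)$. By Eq. (8),
$$\nu'=I[q',K]+I[q^2,K^{\mathsf T}]-q(1)K(1-z,z).$$
Since $R\in C^{r+1}$, the last two terms together are $\equiv q\int_z^1q^2-q(1)q^*$. By Eq. (6), the $z$-derivative of the first term is
$$-q'(z)K(0,z)+I[q',(\partial_2-\partial_1)R]-\int_0^{1-z}q'(z+s)q'(s)\,ds .$$
The middle term is $C^r$ by Eq. (7). So is the last integral, because its derivative
$$-q'(1)q'(1-z)+\int_0^{1-z}q''(z+s)q'(s)\,ds$$
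is $C^{r-1}$ by Eq. (7). As $K(0,z)=q(0)+\int_0^zq^2$ is $C^{r+1}$, we obtain $I[q',K]\equiv-q\,K(0,z)$. Collecting terms in $N_q'=(\nu')_+$ proves (P3).

For (P4), the solutions $(\psi_j,\chi_j)$ at fixed $m$ are bounded in $H^1$. Every subsequence thus has a uniformly convergent subsequence, whose limit solves the initial value problem for $q$. This gives pointwise convergence, and Eq. (3) gives locally uniform bounds.

## III. Inverse problem near flat space

The role of the fermion is visible at first order. Take $A=\log c+a(z)$ with $c>0$ constant and $a$ small. The component $\chi$ obeys $-\chi''+(q^2-q')\chi=m^2\chi$ with Dirichlet BCs, so
$$\delta m_n^2\big|_{\rm gauge}=-2n^2\pi^2\int_0^1a\cos2n\pi z\,dz ,$$
$$\delta m_n^2\big|_{\rm fermion}=c\int_0^1(2ca-a')(1-\cos2n\pi z)\,dz . \tag{9}$$
The gauge tower sees only the even part of $a$, as in Ref. [5]. The $a'$ term in Eq. (9) equals $2n\pi c\int_0^1a\sin2n\pi z\,dz$, so the fermion supplies the missing sine coefficients. We now make this exact, with the boundary assumption on $A$ used in Ref. [5].

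**Theorem 1.** *For each $c>0$ there is an $\epsilon>0$ with the following property. Let $A,\tilde A\in C^1$ have zero slope at both ends, and let $\|A-\log c\|_{H^1}<\epsilon$. If $A$ and $\tilde A$ have the same gauge and fermion towers, then $\tilde A=A$.*

Note that $\tilde A$ is not assumed to be nearly flat. For the proof, consider the analytic map
$$F(A)=(S_{h/2},S_u),\qquad F:H^1\to L^2_-\times H^1_- .$$
At any $A$, (P1) shows that $dF$ is a compact perturbation of $a\mapsto(\frac12(a')_-,(ua)_-)$. The operator
$$a\mapsto\left(\tfrac12(a')_-,\ (ua)_-,\ a(\tfrac12)\right) \tag{10}$$
is an isomorphism onto $L^2_-\times H^1_-\times\mathbb R$. Indeed, its first and third entries give $a_+$, and $(ua)_-=u_+a_-+u_-a_+$ then gives $a_-$. Hence $dF$ is Fredholm of index one.

Let $a$ lie in the kernel of $dF$ at $A=\log c$. Since $dN_0=0$, the first component says that $a_+$ is constant. The second says that $\Delta_u$, and hence each fermion mass, is stationary. Eq. (9) for all $n$ then gives $(2ca-a')_+=0$. So $a$ is a multiple of
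$$v(z)=1+c(2z-1).$$
Because the index is one, $dF$ is onto at this point and its kernel is exactly $\mathbb Rv$.

Now let $\ell(A)=N_u'(0)$, which is analytic on $H^1$. Along $v$ the function $S_u=u_-+N_u$ is stationary, so $d\ell(v)=-cv'=-2c^2\ne0$. By the inverse function theorem, $(F,\ell)$ is injective on a neighborhood of $\log c$. For warp factors with zero slope at both ends, $\ell(A)=S_u'(0)$. Thus $A$ and $\tilde A$ have the same image under $(F,\ell)$.

It remains to place $\tilde A$ in this neighborhood. Zero slope at the ends gives $S_{h/2}(0)=\frac18\|h\|_2^2$, so $\|\tilde h\|_2=\|h\|_2<\epsilon$. The second sum rule in (5) then gives $\|\tilde u\|_2=c+O(\epsilon)$. Hence $\|\tilde A-\log c\|_{H^1}=O(\epsilon)$, and the theorem follows.

## IV. General background

We now drop all assumptions on the size and boundary slopes of the warp factor. Call $\tilde A\in H^1$ a *twin* of $A$ if $\tilde A\ne A$ and their graviton, gauge and fermion towers agree. Distances between spectra are measured by
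$$d(A,\tilde A)=\|S_{h/2}-S_{\tilde h/2}\|_2+\|S_u-S_{\tilde u}\|_{H^1}+\|G_h-G_{\tilde h}\|_\infty .$$
This depends only on the masses, and it is continuous on $H^1\times H^1$ by (P1).

**Theorem 2.** *There is an open set $\mathcal U\subset H^1$, whose smooth members are dense in $C^\infty[0,1]$, such that no $A\in\mathcal U$ has a twin. Moreover, for each $A\in\mathcal U$ there are $C,\delta>0$ such that every $\tilde A\in H^1$ with $d(A,\tilde A)<\delta$ satisfies*
$$\|\tilde A-A\|_{H^1}\le C\,d(A,\tilde A). \tag{11}$$

The idea is to treat first warp factors that have a dense set of tiny corners in a high derivative. Comparing the three towers at these corners turns the spectral problem into pointwise equations. Uniqueness then spreads to an open set, and so to smooth warp factors. That singularities of a coefficient leave a trace in its eigenvalues is an old observation, see for example Ref. [16]. The proof has four steps.

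### A. Equal towers imply equal smoothness

*If $A\in C^{r+1}$ with $r\ge1$, and $\tilde A\in H^1$ has the same gauge and fermion towers, then $\tilde A\in C^{r+1}$.*

By Eq. (4),
$$\tilde h_-=2S_{h/2}-2N_{\tilde h/2},\qquad(\tilde u\tilde h)_+=S_u'-N_{\tilde u}',$$
where $S_{h/2}$ and $S_u'$ are $C^r$. These two functions determine
$$\tilde h=\frac{(\tilde u\tilde h)_++\tilde u^*\,\tilde h_-}{\tilde u_+}. \tag{12}$$
By (P1) the right side is continuous. Then $\tilde u\in C^1$ and $N'_{\tilde u}\in C^1$, so Eq. (12) gives
$$\omega(\tilde h,\delta)\le C\,\omega(N_{\tilde h/2},\delta)+C\delta .$$
By (P2) with small $\theta$, the right side is at most $\frac12\omega(\tilde h,\delta)+C'\delta$. So $\tilde h$ is Lipschitz, and in particular lies in $H^1$. Now (P1) and Eq. (12) give $\tilde h\in C^1$. They also raise $\tilde h\in C^j$ to $\tilde h\in C^{j+1}$ as long as $j<r$.

### B. Rough warp factors have no twin

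Fix $r\ge2$. For $A\in C^{r+1}$ set
$$\xi=h^{(r)},\qquad\zeta=(h^*)^{(r)},$$
and let $\simeq$ denote equality modulo $C^1$ functions. Define
$$P=P_{3h/2}-P_{h/2}=h(0)+h(1)+2\int_0^zh^2-2\int_z^1h^2 .$$
By (P3), $G_h'+\frac32(Ph)_+\in C^{r+1}$.

Suppose $A,\tilde A\in C^{r+1}$ have the same three towers. Then $S_{h/2}$, $S_u'$ and $G_h'$ agree with their tilded versions. Differentiating these three equalities $r$ times, and using (P1) for the first two, we find
$$\xi-\zeta\simeq\tilde\xi-\tilde\zeta,\qquad u\xi+u^*\zeta\simeq\tilde u\tilde\xi+\tilde u^*\tilde\zeta,\qquad P\xi+P^*\zeta\simeq\tilde P\tilde\xi+\tilde P^*\tilde\zeta . \tag{13}$$

Call $A\in C^{r+1}$ *rough* if there is a dense set $D\subset(0,1)$ such that, for each $z\in D$, the function $\xi$ is differentiable at $1-z$ but not at $z$. For rough $A$ and $X,Y\in C^1$,
$$X\xi+Y\zeta\simeq0\quad\Longrightarrow\quad X=Y=0. \tag{14}$$
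Indeed, at $z\in D$ the term $Y\zeta$ is differentiable. So $X\xi$ is differentiable there, which forces $X(z)=0$. Likewise $Y(1-z)=0$, and continuity gives Eq. (14).

Now let $A$ be rough and let $\tilde A\in H^1$ have the same three towers. By step A, Eq. (13) holds. We will use the following rule repeatedly. *If $X,Y,\tilde X,\tilde Y\in C^1$ and $X\xi+Y\zeta\simeq\tilde X\tilde\xi+\tilde Y\tilde\zeta$, then*
$$\frac{X+Y}{u_+}=\frac{\tilde X+\tilde Y}{\tilde u_+},\qquad\frac{u^*X-uY}{u_+}=\frac{\tilde u^*\tilde X-\tilde u\tilde Y}{\tilde u_+}. \tag{15}$$
To prove it, write
$$X\xi+Y\zeta=\frac{X+Y}{2u_+}(u\xi+u^*\zeta)+\frac{u^*X-uY}{2u_+}(\xi-\zeta),$$
and similarly with tildes. The first two relations in (13) remove the tildes inside the parentheses. The vectors $(u,u^*)$ and $(1,-1)$ are independent at every point, so Eq. (14) shows that the coefficients agree.

Apply the rule to the third relation in (13). It shows that the even $C^{r+1}$ function
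$$\sigma=P_+/u_+$$
is the same for both geometries. Since $P'=4h^2$ and $u'=uh$, we have $\sigma'=(4h^2-\sigma uh)_-/u_+$. Differentiating $r$ more times gives
$$2\sigma^{(r+1)}\simeq\frac{w\xi-w^*\zeta}{u_+},\qquad w=8h-\sigma u\in C^r .$$
The left side is common to both geometries, so the rule applies again. It shows that
$$\frac{w-w^*}{u_+^2}\qquad\text{and}\qquad\frac{u^*w+uw^*}{u_+^2}$$
are also common to both. Differentiate these $r$ times, using $w^{(r)}\simeq8\xi$ and $(w^*)^{(r)}\simeq8\zeta$:
$$\frac{\xi-\zeta}{u_+^2}\simeq\frac{\tilde\xi-\tilde\zeta}{\tilde u_+^2},\qquad\frac{u^*\xi+u\zeta}{u_+^2}\simeq\frac{\tilde u^*\tilde\xi+\tilde u\tilde\zeta}{\tilde u_+^2}.$$
The second equality in (15), applied to each of these, gives
$$\frac1{u_+^2}=\frac1{\tilde u_+^2},\qquad\frac{u_-}{u_+^2}=\frac{\tilde u_-}{\tilde u_+^2}.$$
Hence $\tilde u=u$, and a rough warp factor has no twin.

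A rough $A$ also has $S_u\ne0$. Otherwise $u_-=-N_u\in C^{r+2}$, so $u\xi+u^*\zeta\simeq0$, contrary to Eq. (14).

### C. Local invertibility is generic

Define
$$\Phi(A)=\left(F(A),\ G_h(0)\right)=\left(F(A),\ \tfrac34\|h\|_2^2\right),$$
and call $A$ *regular* if $d\Phi$ is invertible at $A$. The regular set is open in $H^1$. *Its smooth members are dense in $C^\infty$.*

We first find one regular point. Let $A_\epsilon=\log c+\epsilon v$, with $v$ as in section III. For small $\epsilon$, $dF$ at $A_\epsilon$ is still onto, and its kernel is spanned by some $v_\epsilon$ tending to $v$ in $H^1$. The derivative of $\|h\|_2^2$ along $v_\epsilon$ is
$$2\epsilon\int_0^1v'v_\epsilon'\,dz=8c^2\epsilon+o(\epsilon).$$
So $A_\epsilon$ is regular for small $\epsilon\neq0$.

Join any smooth $A$ to $A_\epsilon$ by a straight segment. Along it, $d\Phi$ composed with the inverse of the operator (10) is the identity plus a compact operator. This family is analytic in a complex neighborhood of the segment. By the analytic Fredholm theorem [17], such a family is either nowhere invertible or invertible outside a discrete set. So all but finitely many points of the segment are regular.

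### D. From rough to smooth warp factors

Let $\mathcal U$ be the set of regular $A\in H^1$ that have no twin and satisfy $S_u\neq0$. We claim that
$$A\in\mathcal U,\quad d(A,\tilde A_j)\to0\quad\Longrightarrow\quad\tilde A_j\to A\ \text{ in }H^1 . \tag{16}$$
By the sum rules (5), $\|\tilde h_j\|_2\to\|h\|_2$ and $\|\tilde u_j\|_2$ is bounded. So the $\tilde A_j$ have bounded oscillation and are bounded above. If a subsequence tended to $-\infty$, then $\tilde u_j\to0$ along it, giving $S_u=0$. Hence the $\tilde A_j$ are bounded in $H^1$.

Every subsequence therefore has a further subsequence converging weakly in $H^1$ and uniformly. By (P4) and Eq. (3), the limit has the same three towers as $A$, so it equals $A$. Since also $\|\tilde h_j\|_2\to\|h\|_2$, the convergence is strong. This proves (16).

Near $A$ the map $\Phi$ has a Lipschitz inverse, and $\|\Phi(\tilde A)-\Phi(A)\|\le d(A,\tilde A)$. Together with (16), this gives Eq. (11).

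Next, $\mathcal U$ is open. Regularity and $S_u\ne0$ are open conditions. Suppose $A_j\to A\in\mathcal U$ and each $A_j$ has a twin $\tilde A_j$. Then $d(A,\tilde A_j)=d(A,A_j)\to0$, so $\tilde A_j\to A$. This contradicts the injectivity of $\Phi$ near $A$.

Finally, take any smooth warp factor and any $r\ge2$. By step C, an arbitrarily small smooth change makes it regular. Add an arbitrarily small multiple of a function $\rho$ with
$$\rho^{(r+1)}(z)=\sum_i2^{-i}|z-z_i|,\qquad\{z_i\}=(\mathbb Q+\sqrt2)\cap(0,1).$$
This sum fails to be differentiable exactly at the $z_i$, and no $1-z_i$ is among them. The result is rough and still regular, so it lies in $\mathcal U$ by step B. Since $\mathcal U$ is open, it contains all smooth functions close enough to this one in $C^{r+1}$. As $r$ was arbitrary, Theorem 2 is proved.

## V. Geometries with the same masses

One might hope to use fewer towers, or to show that twins never occur. Neither is possible. Recall that the null energy condition (NEC) for our metric reads $A''\le A'^2$.

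**Theorem 3.**

*(a) An open and dense set of smooth warp factors lie on curves of smooth, non-isometric geometries with the same gauge and fermion towers. The same holds for the graviton and fermion towers.*

*(b) There is an open subset of $C^2$ each of whose members shares its graviton and gauge towers with infinitely many $C^2$ geometries, no two of which are isometric even up to scale. It contains all sufficiently weakly warped slices of anti-de Sitter (AdS) space. It has a nonempty open part on which all these geometries obey the NEC.*

*(c) There are two smooth geometries obeying the NEC, not isometric even up to scale, for which all three towers agree.*

For (a), take a smooth regular $A$ and vary only the last component of $\Phi$. This gives a curve along which $F$ is fixed and $\|h\|_2$ changes. Its members are smooth by section IV A. The same arguments apply with $S_{3h/2}$ in place of $S_{h/2}$.

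For (b) and (c) we need the quadratic term in $N_q=\frac12Q(q)+O(q^3)$. By Eq. (2),
$$Q(g)(z)=\int_0^1g(z+s)g(s)\,ds,$$
where $g$ is extended by $g(z+1)=-g(z)$. In terms of Fourier series over odd $j>0$,
$$g=\sum_j(a_j\cos j\pi z+b_j\sin j\pi z),\qquad Q(g)=\tfrac12\sum_j(a_j^2+b_j^2)\cos j\pi z . \tag{17}$$
The cosines make up $g_-$ and the sines make up $g_+$. So $Q(g)=Q(g_-)+Q(g_+)$, and $Q$ is blind to the sign of each $b_j$. We show that this ambiguity survives to all orders.

Let $\Pi_j$ be the orthogonal projection onto $\sin j\pi z$. An integration by parts shows that it is bounded on $C^1$ uniformly in $j$. The constant function $\mathbf 1$ has $b_j=4/(j\pi)$. If $g_+=B\mathbf 1$, with $B$ a linear combination of the identity and $\Pi_j$, Eq. (17) therefore gives
$$\delta\big[Q(g_+)'\big]=-4B\,\delta g_+ . \tag{18}$$

Put $h=\epsilon g$ and
$$\Psi_\epsilon(g)=\left(\frac2\epsilon S_{\epsilon g/2},\ \frac4{3\epsilon^2}G_{\epsilon g}'\right).$$
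An odd function is fixed by its derivative, so for $\epsilon\ne0$ this pair is equivalent to the two bosonic towers. By (P1), for each $r\ge1$ it is analytic in $(\epsilon,g)\in\mathbb R\times C^r$ with values in $C^r_-\times C^r_+$. Its derivatives are bounded on bounded sets, and
$$\Psi_0(g)=\big(g_-,\,Q(g)'\big).$$

To prove (b), take $r=1$ and a smooth odd function $o$, and set
$$g_0=o+\mathbf 1,\qquad g_j=o+(1-2\Pi_j)\mathbf 1=g_0-\frac8{j\pi}\sin j\pi z\qquad(j\text{ odd}).$$
The $g_j$ are bounded in $C^1$, and $\Psi_0(g_j)=\Psi_0(g_0)$. By Eq. (18), $d\Psi_0$ at $g_j$ is triangular, with diagonal entries $1$ and $-4(1-2\Pi_j)$. Since $(1-2\Pi_j)^2=1$, the inverses are bounded uniformly in $j$.

The implicit function theorem therefore applies with constants independent of $j$. Whenever $\kappa=|\epsilon|+\|g-g_0\|_{C^1}$ is small enough, there is for every odd $j$ a function $\tilde g_j$ with
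$$\Psi_\epsilon(\tilde g_j)=\Psi_\epsilon(g),\qquad\|\tilde g_j-g_j\|_{C^1}\le C\kappa .$$
These functions differ from each other and from $g$, because $g_0',g_1',g_3',\dots$ are at mutual distance at least $8$ in the sup norm. No two are mirror images, because reflection reverses the sign of $g(0)+g(1)$, which is close to $2$ for all of them.

The choice $o=0$ covers the AdS slices, which have $g=1/(1-\epsilon z)$. For $o=10(1-2z)$ and $\epsilon>0$, all the geometries have $A''<0$ and so obey the NEC.

To prove (c), take $r=2$, $o=10(1-2z)$ and $\epsilon>0$. We look for a pair of the form
$$A=\log2\epsilon+\epsilon\int_{1/2}^zg,\qquad\tilde A=\log\epsilon+\epsilon\int_{1/2}^z\tilde g,\qquad g_-=o .$$
If $u=\mu\epsilon\exp(\epsilon\int_{1/2}^z g)$, then $\epsilon^{-2}S_u'\in C^2_+$ is analytic in $(\epsilon,g)$. At $\epsilon=0$ it equals $\mu g_+-\mu^2$, since $Q(\mathbf 1)=1-2z$. At $\epsilon=0$ the conditions for equality of the three towers thus become
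$$\tilde g_-=o,\qquad Q(g)'=Q(\tilde g)',\qquad2g_+-\tilde g_+=3 .$$
They are solved by
$$g_+=(3-2\Pi_1)\mathbf 1=3-\tfrac8\pi\sin\pi z,\qquad\tilde g_+=(3-4\Pi_1)\mathbf 1=3-\tfrac{16}\pi\sin\pi z .$$
Linearize in $(g_+,\tilde g_-,\tilde g_+)$, and use the first and third equations to eliminate $\delta\tilde g$. By Eq. (18), the operator left acting on $\delta g_+$ is
$$-4\left[(3-2\Pi_1)-2(3-4\Pi_1)\right]=12(1-2\Pi_1),$$
which is invertible. So the solution persists for small $\epsilon$, with corrections $O(\epsilon)$ in $C^2$. Both warp factors are concave, and $\tilde h$ is neither $h$ nor $-h^*$.

They are also smooth. Suppose $h,\tilde h\in C^r$ with $r\ge2$. Since $h_-=\epsilon o$ is smooth, $\xi\simeq\zeta$. Eq. (13) then gives $\tilde\xi\simeq\tilde\zeta$ and
$$u_+\xi\simeq\tilde u_+\tilde\xi,\qquad P_+\xi\simeq\tilde P_+\tilde\xi .$$
Here $u_+=2\epsilon$, $\tilde u_+=\epsilon$ and $P_+=\tilde P_+=6\epsilon$, each up to $O(\epsilon^2)$. For small $\epsilon$ the determinant of this system vanishes nowhere, so $\xi,\tilde\xi\in C^1$. Induction on $r$ completes the proof.

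## VI. Discussion and conclusion

We have shown that KK masses alone determine a generic warped interval, with no KK parity and no expansion around a known background. Roughly speaking, the gauge boson measures the even part of the warp factor, the massive fermion measures the odd part, and the graviton removes the remaining ambiguities. Each of the three is needed, and exceptional geometries exist even under the NEC.

The statement persists in approximate form with finitely many levels. Fix $A\in\mathcal U$, a tolerance, and a bound on $\|\tilde A\|_{H^1}$. Then there is an $n_0$ such that matching the first $n_0$ masses of each tower to within $1/n_0$ forces $\sup|\tilde A-A|$ below the tolerance. Otherwise a weak limit of counterexamples would be a twin of $A$, by (P4) and Hurwitz's theorem.

Theorem 2 does not decide whether a particular geometry, such as an exact AdS slice, belongs to $\mathcal U$. For AdS the sum rules give a substitute. If $A\in C^2$, then
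$$\int_0^1(A'^2-A'')\,dz=4S_{h/2}(0)+\tfrac23G_h(0).$$
Under the NEC the integrand is non-negative, and it vanishes identically only for AdS or flat space. The amount of warping is then fixed by $\|h\|_2$. So the two bosonic towers identify an AdS slice, up to scale and reflection, among $C^2$ geometries obeying the NEC. The partners of AdS in Theorem 3(b) must therefore violate it.

Our results concern tree-level masses. Radiative corrections and brane kinetic terms would have to be known and subtracted, or included as further unknowns. The constants in Eq. (11) and the number $n_0$ come from compactness arguments, and we have not estimated them.

## References

[1] N. Arkani-Hamed, S. Dimopoulos and G. Dvali, Phys. Lett. B **429**, 263 (1998).

[2] L. Randall and R. Sundrum, Phys. Rev. Lett. **83**, 3370 (1999).

[3] T. Appelquist, H.-C. Cheng and B. A. Dobrescu, Phys. Rev. D **64**, 035002 (2001).

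[4] R. Rabadán and G. Shiu, JHEP **0305**, 045 (2003), arXiv:hep-th/0212144.

[5] I. Low, "Measuring the Shape of the Extra Dimension," arXiv:hep-ph/0608286.

[6] G. Borg, Acta Math. **78**, 1 (1946).

[7] J. Pöschel and E. Trubowitz, *Inverse Spectral Theory* (Academic Press, 1987).

[8] C. F. Coleman and J. R. McLaughlin, Commun. Pure Appl. Math. **46**, 145 and 185 (1993).

[9] S. Albeverio, R. Hryniv and Ya. Mykytyuk, "Inverse spectral problems for Dirac operators with summable potentials," arXiv:math/0701158.

[10] J. Eckhardt, F. Gesztesy, R. Nichols and G. Teschl, "Inverse spectral theory for Sturm-Liouville operators with distributional potentials," arXiv:1210.7628.

[11] H. Isozaki and E. L. Korotyaev, "Global transformations preserving spectral data," arXiv:1307.1924.

[12] M. A. Martin Contreras, S. Diles and A. Vega, "Thermodynamics of the isospectral family of holographic vector mesons," arXiv:2605.31280.

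[13] D. Gobin, B. Grébert, B. Helffer and F. Nicoleau, "Inverse spectral analysis of singular radial AKNS operators," arXiv:2603.21961.

[14] C. Csáki, J. Erlich, T. J. Hollowood and Y. Shirman, Nucl. Phys. B **581**, 309 (2000).

[15] Y. Grossman and M. Neubert, Phys. Lett. B **474**, 361 (2000); T. Gherghetta and A. Pomarol, Nucl. Phys. B **586**, 141 (2000).

[16] O. H. Hald, "Discontinuous inverse eigenvalue problems," Commun. Pure Appl. Math. **37**, 539 (1984).

[17] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis* (Academic Press, 1980), Theorem VI.14.
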